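\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[tmargin=1.2in,bmargin=1.2in,rmargin=1.25in,lmargin=1.25in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

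\begin{document}
\title{Rigidity of embeddings of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\s,\g$ be complex semi-simple Lie algebras, where $\s$ has no ideal of type $A_1$, and let $U_\lambda(\g)$ be a generic primitive quotient of $U(\g)$. We show that $U_\mu(\s)$ embeds in $U_\lambda(\g)$ if and only if $\s$ is isomorphic to an ideal of $\g$ and the central characters match. Nothing is assumed about dimensions or ranks. We also show that the Coxeter number of a simple Lie algebra contained in $U(\g)$, or in $U_\lambda(\g)$, is at most that of $\g$. Both results follow from differential equations for traces which we derive from cyclic cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Dixmier \cite{D1} classified the minimal primitive quotients of $U(\mathfrak{sl}_2)$ up to isomorphism, and Hodges \cite{Ho} used traces to classify them up to Morita equivalence. Much less is known about embeddings. Tikaradze \cite[Theorem 1.3]{T} proved that if two non-isomorphic semi-simple Lie algebras have the same dimension, then neither enveloping algebra embeds in the other. He proved the same for their central reductions when the ranks also agree. His argument compares PI-degrees modulo a large prime in order to pass to a Poisson homomorphism, and this comparison breaks down when the target is bigger than the source. The related problem of finding the finite dimensional Lie subalgebras of $U(\g)$ was recently treated for $\g=\mathfrak{sl}_2$ by Heib \cite{He}.

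In this paper we study embeddings between algebras of arbitrary sizes. We ask which algebras embed in which. The embeddings themselves are unlikely to admit a classification, since already the Weyl algebras $A_n(\CC)$, $n\geq 2$, have non-surjective endomorphisms (see \cite{KK} and the references there).

All algebras are over $\CC$, and homomorphisms of associative algebras are unital. Let $\g$ be a semi-simple Lie algebra with Cartan subalgebra $\h$, Weyl group $W$ and half sum of positive roots $\rho$. We identify the center $Z$ of $U(\g)$ with $\CC[\h^*]^W$, so that the trivial module has central character $\rho$. For $\lambda\in\h^*$ let $\m_\lambda\subset Z$ be the corresponding maximal ideal, and put $U_\lambda(\g)=U(\g)/\m_\lambda U(\g)$.

\begin{defin}
A weight $\lambda\in\h^*$ is generic if its values on the simple coroots are algebraically independent over $\QQ$.
\end{defin}

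Thus all weights outside a countable union of hypersurfaces are generic. Our first main result solves the embedding problem for such weights, apart from factors of type $A_1$ in the source.

\begin{theorem}\label{primitive}
Let $\s,\g$ be semi-simple Lie algebras, and suppose that $\s$ has no ideal isomorphic to $\mathfrak{sl}_2$. Let $\mu$ be any weight of $\s$ and let $\lambda$ be a generic weight of $\g$. The following are equivalent.
\begin{enumerate}
\item There is an injective homomorphism $U_\mu(\s)\to U_\lambda(\g)$.
\item There is a homomorphism $U_\mu(\s)\to U_\lambda(\g)$ which is injective on $\s$.
\item There is an isomorphism of $\s$ onto an ideal of $\g$ which identifies the central character $\mu$ with the restriction of the central character $\lambda$.
\end{enumerate}
\end{theorem}

For example, no infinite dimensional primitive quotient of $U(\mathfrak{sl}_3)$ embeds in a generic $U_\lambda(\mathfrak{sl}_n)$ for any $n>3$.

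\begin{cor}\label{central}
Let $\s,\g$ be as in Theorem \ref{primitive}. There is an embedding $U(\s)\to U(\g)$ taking the center into the center if and only if $\s$ is isomorphic to an ideal of $\g$.
\end{cor}

The second main result makes no assumption on centers. Given a finite dimensional Lie algebra $\g$, let $h(\g)$ be the largest Coxeter number of a simple ideal of its Levi factor. If $\g$ is solvable, put $h(\g)=1$.

\begin{theorem}\label{coxeter}
Let $A$ be either $U(\g)$ for a finite dimensional Lie algebra $\g$, or $U_\lambda(\g)$ for a semi-simple $\g$ and a generic $\lambda$. Let $\s$ be a simple Lie algebra with $h(\s)>h(\g)$. Then every homomorphism $U(\s)\to\Mat_n(A)$ has finite dimensional image. In particular, $\s$ is not isomorphic to a Lie subalgebra of $A$.
\end{theorem}

This bound cannot be detected by growth or by skew fields of fractions, because $h(\g)$ does not change when $\g$ is replaced by $\g^{\oplus k}$. For instance, $U_\lambda(\mathfrak{sl}_2^{\oplus k})$ has the same skew field as $A_k(\CC)$, which contains $\mathfrak{sl}_{k+1}$. Yet for generic $\lambda$ it does not contain $\mathfrak{sl}_3$, however large $k$ is. In many cases the bound is sharp.

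\begin{cor}\label{classical}
Let $\s,\g$ be simple Lie algebras satisfying one of the following:
\begin{enumerate}
\item $\g=\mathfrak{sl}_n$ and $\s$ has type $A$ or $C$;
\item $\g=\mathfrak{so}_n$, $n\geq 5$, and $\s$ has type $B$ or $G_2$;
\item $\s$ and $\g$ both have type $C$, or both have type $D$.
\end{enumerate}
If $\s$ embeds in a tensor power of $U(\g)$, or in a generic $U_\lambda(\g)$, then $\s$ embeds in $\g$. Also, $\mathfrak{sl}_m$ embeds in the Yangian $Y(\mathfrak{gl}_n)$ if and only if $m\leq n$.
\end{cor}

We do not settle whether every semi-simple Lie subalgebra of $U(\g)$ embeds in $\g$. Nor do we know whether Theorem \ref{primitive} holds for $\s=\mathfrak{sl}_2$ or for non-generic $\lambda$.

The proofs take place in characteristic zero. A homomorphism into a generic $U_\lambda(\g)$ moves in a family as $\lambda$ varies. We show that the traces of certain elements, as functions of $\lambda$, are killed by $W$-invariant differential operators (Theorem \ref{equations}). These equations come from Connes' periodicity operator, and our starting point is Kassel's computation of the cyclic homology of enveloping algebras \cite{Ka}. In the setting of Theorem \ref{primitive}, the equations say that the map $\lambda\mapsto\mu$ is horizontally conformal. Together with the Weyl dimension formula, this forces it to be a linear projection.

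\section{Traces on enveloping algebras}

In this section we recall a filtration on traces which is respected by all algebra homomorphisms, and we describe it for reductive Lie algebras. The description is essentially contained in \cite{Ka}. We give proofs because we need it in a precise form. Our reference for cyclic cohomology is \cite{L}.

For an algebra $A$, let $C^n(A)=(A\otimes (A/\CC)^{\otimes n})^*$ and $C(A)=\bigoplus_{n\geq 0}C^n(A)$. Put $D=b+B$, where $b$ is the Hochschild differential and $B$ is Connes' differential. They have degrees $1$ and $-1$. A trace on $A$ is the same as an element of $C^0(A)$ killed by $D$.

\begin{defin}
A trace $\theta$ on $A$ has depth at most $j$ if $\theta=D\omega$ for some $\omega\in C^1(A)\oplus C^3(A)\oplus\cdots\oplus C^{2j-1}(A)$.
\end{defin}

Equivalently, $\theta$ is killed by the $j$-th power of the periodicity operator. Depth does not increase under pullback along a homomorphism. Nor does it increase when $\theta$ is replaced by $\theta\otimes\theta'$, where $\theta'$ is a trace on another algebra $A'$. Indeed, the formula
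$$(\omega\otimes\theta')(a_0\otimes a_0',\dots,a_n\otimes a_n')=\omega(a_0,\dots,a_n)\,\theta'(a'_0\cdots a'_n)$$
defines a map $C(A)\to C(A\otimes A')$ commuting with $b$ and $B$.

We use the following spectral sequence. Let $C=\bigoplus_{n\geq0}C^n$ be a graded space with a differential $D$ whose components have degrees $1,-1,-3,\dots$. Put $F^n=C^n\oplus C^{n-2}\oplus\cdots$ and
$$Z_j^n=\{\omega\in F^n: D\omega\in F^{n+1-2j}\},\qquad E_j^n=Z_j^n/(Z_{j-1}^{n-2}+DZ_{j-1}^{n+2j-3}).$$
Then $E_1$ is the cohomology of the degree $1$ component of $D$, and $E_{j+1}$ is the cohomology of the map $d_j:E_j^n\to E_j^{n+1-2j}$ induced by $D$. By a morphism we mean a linear map that commutes with $D$ and preserves each $F^n$. It induces a map of spectral sequences. The space $E^0_{j+1}(C(A))$ consists of traces modulo traces of depth at most $j$.

Let $\g$ be a finite dimensional Lie algebra. Its completed Weil algebra is $\mathcal W(\g)=\widehat S(\g^*)\otimes\Lambda(\g^*)$, which we grade by the exterior degree. Its elements are formal power series $\omega(t)$ on $\g$ with values in $\Lambda(\g^*)$. Its differential is $D=d_{CE}+\kappa$, where $d_{CE}$ is the Chevalley--Eilenberg differential with coefficients in $\widehat S(\g^*)$, and $(\kappa\omega)(t)=\iota_t\omega(t)$. We identify a trace $\theta$ on $U(\g)$ with the power series
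$$\theta(e^t)=\sum_{a\geq0}\theta(t^a)/a!,\qquad t\in\g.$$
This identifies the space of traces with $T=\widehat S(\g^*)^\g$.

\begin{lemma}[\cite{Ka}]\label{kassel}
There is a morphism $C(U(\g))\to\mathcal W(\g)$ which sends a trace $\theta$ to $\theta(e^t)$, and which induces on $E_1$ the Cartan--Eilenberg isomorphism
$$HH^*(U(\g),U(\g)^*)\cong H^*(\g,U(\g)^*)=H^*(\g,\widehat S(\g^*)).$$
\end{lemma}

\begin{proof}
We construct the transpose. Let $C_n(\g)$ be the normalized Hochschild chains of $U(\g)$, and let $K_n(\g)=S(\g)\otimes\Lambda^n\g$. The latter carries the Lie algebra homology differential $\beta$ and the de Rham differential $d$. These anticommute, and their transposes are $d_{CE}$ and $\kappa$. Symmetrization on $S(\g)$ and antisymmetrization on $\Lambda^n\g$ give a natural quasi-isomorphism $\epsilon_0:(K,\beta)\to(C,b)$, see \cite[Section 3.3]{L}. It suffices to find maps $\epsilon_i:K_n\to C_{n+2i}$, $i\geq1$, natural in $\g$, such that
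$$b\epsilon_i=\zeta,\qquad\text{where}\quad\zeta=\epsilon_i\beta+\epsilon_{i-1}d-B\epsilon_{i-1}.$$
Then the transpose of $\sum_i\epsilon_i$ is the required morphism.

We allow $\g$ to be infinite dimensional, and use induction on $i$ and then on $n$. The map $\zeta$ on $K_n$ is already defined, and the previous equations give $b\zeta=0$. The functor $S^a(\g)\otimes\Lambda^n\g$ is a direct summand of $\g^{\otimes(a+n)}$. Natural maps $\g^{\otimes k}\to C_q(\g)$ correspond to multilinear elements of $C_q(\mathfrak f)$, where $\mathfrak f$ is the free Lie algebra on $k$ generators. Since $b$ preserves multidegrees, it is enough to see that the values of $\zeta$ for $\mathfrak f$ are boundaries.

The free algebra $U(\mathfrak f)$ has no Hochschild homology in degrees at least $2$, so only the case $i=1$, $n=0$ remains. Here $\zeta(x^a)=a\,x^{a-1}\otimes x-1\otimes x^a$ for $x\in\mathfrak f$, and this is a boundary in the Hochschild complex of $\CC[x]$. The powers $x^a$ span $S(\mathfrak f)$, so we are done.
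\end{proof}

Now let $\g$ be reductive. Then $R=S(\g^*)^\g$ is a polynomial ring on homogeneous generators $c_1,\dots,c_r$, of degrees $e_1,\dots,e_r\leq h(\g)$. If $\g$ is simple, then the largest degree equals $h(\g)$. Let $J_j\subset R$ be the ideal generated by those $c_l$ with $e_l\leq j$.

Recall that each $c_l$ transgresses: $c_l=D\tilde x_l$ for some $\tilde x_l\in F^{2e_l-1}\mathcal W(\g)$, whose top component $x_l$ lies in $\Lambda^{2e_l-1}(\g^*)$. By the theorem of Cartan, Chevalley and Koszul, $H^*(\g)$ is the exterior algebra on the classes $x_1,\dots,x_r$ (see \cite[Chapters 6 and 10]{M}).

\begin{prop}\label{pages}
For reductive $\g$, the spectral sequence of $C(U(\g))$ is given by
$$E_j=(T/J_{j-1}T)\otimes\Lambda(x_l: e_l\geq j),\qquad d_j=\sum_{e_l=j}c_l\frac{\partial}{\partial x_l}.$$
In particular, the traces of depth at most $j$ are exactly the elements of $J_jT$.
\end{prop}

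\begin{proof}
By Lemma \ref{kassel} we may work with $\mathcal W(\g)$. Each $S^a(\g^*)$ is a semi-simple $\g$-module, so $E_1=T\otimes H^*(\g)$. Suppose that $E_j$ has the stated form. The class $fx_{l_1}\cdots x_{l_k}$, $f\in T$, is represented by $f\tilde x_{l_1}\cdots\tilde x_{l_k}$. Since $D$ is a $T$-linear derivation with $D\tilde x_l=c_l$, we obtain the formula for $d_j$. The $c_l$ form a regular sequence in $T=\CC[[c_1,\dots,c_r]]$, so $E_{j+1}$ has the stated form as well.
\end{proof}

We will use the following consequence repeatedly.

\begin{cor}\label{vanish}
Let $\g$ be reductive, and let $t\in\g$ be a zero of $J_j$. If $\theta$ is a trace on $U(\g)$ of depth at most $j$, then $\theta(t^a)=0$ for all $a\geq0$.
\end{cor}

\section{Families of homomorphisms}

In this section $\g$ is semi-simple and $U=U(\g)$. We identify $R$ with $\CC[\h]^W$ and $T$ with $\CC[[\h]]^W$. Recall that $U$ is a free $Z$-module \cite{Ko2} and that $U=Z\oplus[U,U]$. Let $\tau:U\to Z$ be the projection, which is a $Z$-linear trace. Put
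$$\delta(\lambda)=\prod_{\alpha>0}\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.$$
The Weyl character formula gives, for dominant integral $\lambda$ and hence for all $\lambda$,
\begin{equation}\label{weyl}
\delta(\lambda)\,\tau(e^t)(\lambda)=\frac{\sum_{w\in W}\sgn(w)e^{\langle\lambda,wt\rangle}}{\sum_{w\in W}\sgn(w)e^{\langle\rho,wt\rangle}},\qquad t\in\h.
\end{equation}
A polynomial $P\in\CC[\h]$ defines a differential operator $P(\partial)$ with constant coefficients on $\h^*$, such that $P(\partial)e^{\langle\lambda,t\rangle}=P(t)e^{\langle\lambda,t\rangle}$.

By a \emph{base} we mean an irreducible affine variety $Y$ with an \'etale map $y\mapsto\lambda(y)$ to the set of regular weights in $\h^*$. Put $U_Y=U\otimes_Z\mathcal O(Y)$. Then $\tau$ extends to a trace $U_Y\to\mathcal O(Y)$, and composing it with the matrix trace we get $\tau:\Mat_n(U_Y)\to\mathcal O(Y)$. The operators $P(\partial)$ act on $\mathcal O(Y)$.

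The following is the key result of this section.

\begin{theorem}\label{equations}
Let $Y$ be a base, let $\s$ be a semi-simple Lie algebra, and let $\phi:U(\s)\to\Mat_n(U_Y)$ be a homomorphism. Let $t\in\s$ be a common zero of the homogeneous invariant polynomials on $\s$ of degrees $1,\dots,j$. Then
$$c(\partial)\big(\delta\cdot\tau(\phi(t^a))\big)=0$$
for all $a\geq0$ and all $c\in J_j\subset\CC[\h]^W$.
\end{theorem}

The cochains of Section 2 need not extend to $U_Y$. To get around this, we show that they can be chosen to factor through an infinitesimal neighborhood of a central character. Put
$$C_\lambda=\bigcup_kC(U/\m_\lambda^kU)\subset C(U).$$
Let $T_\lambda\subset T$ be the space of traces that vanish on $\m_\lambda^kU$ for some $k$.

\begin{lemma}\label{local}
The map $E_1(C_\lambda)\to E_1(C(U))=T\otimes H^*(\g)$ is injective, and its image is $T_\lambda\otimes H^*(\g)$.
\end{lemma}

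\begin{proof}
This is a standard change of rings argument. Let $z_1,\dots,z_r$ be polynomial generators of $Z$ which generate $\m_\lambda$. Put
$$U_k=U/(z_1^k,\dots,z_r^k),\qquad U^e=U\otimes U^{op},\qquad U_k^e=U_k\otimes U_k^{op}.$$
There are spectral sequences
$$\Ext^p_{U^e_k}\big(\Tor_q^{U^e}(U^e_k,U),U_k^*\big)\Longrightarrow\Ext_{U^e}^{p+q}(U,U_k^*),$$
which form a direct system in $k$. Since $U$ is free over $Z$, the Koszul complex on the elements $z_i^k\otimes1$ and $1\otimes z_i^k$ resolves $U^e_k$. It gives $\Tor_q^{U^e}(U^e_k,U)=U_k\otimes\Lambda^q\CC^r$. The transition map from the index $2k$ to the index $k$ multiplies each basis vector by a product of $q$ of the elements $z_i^k$, so it is zero for $q>0$. Passing to the limit, we get
$$E_1(C_\lambda)=\varinjlim\Ext^*_{U^e_k}(U_k,U_k^*)=\varinjlim\Ext^*_{U^e}(U,U_k^*)=\varinjlim H^*(\g,U_k^*).$$
Finally, $U_k$ is a direct sum of finite dimensional modules under the adjoint action. Hence $H^*(\g,U_k^*)=(U_k^*)^\g\otimes H^*(\g)$, and the lemma follows.
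\end{proof}

Let $\lambda$ be regular. Then $\h^*\to\spec Z$ is \'etale at $\lambda$, and $\delta(\lambda)\neq0$. So each element of $T_\lambda$ has the form
$$\theta_P(u)=P(\partial)\big(\delta\cdot\tau(u)\big)(\lambda)$$
for a unique $P\in\CC[\h]$. By \eqref{weyl},
\begin{equation}\label{thetaP}
\theta_P(e^t)=\frac{\sum_{w}\sgn(w)P(wt)e^{\langle\lambda,wt\rangle}}{\sum_{w}\sgn(w)e^{\langle\rho,wt\rangle}}.
\end{equation}
Thus $P\mapsto\theta_P$ is an isomorphism of $R$-modules $\CC[\h]\cong T_\lambda$. In particular, $T_\lambda$ is free over $R$.

\begin{lemma}\label{localdepth}
Let $\lambda$ lie outside a suitable finite union of hyperplanes. Then each element of $J_jT_\lambda$ has depth at most $j$ as a trace on $U/\m_\lambda^kU$, for $k$ large enough.
\end{lemma}

\begin{proof}
The spaces $T_\lambda$ and $R$ are the tensor products of the corresponding spaces for the simple ideals of $\g$. Tensoring with a trace does not increase depth, so we may assume that $\g$ is simple. Put $h=h(\g)$. Since $J_j=J_h$ for $j\geq h$, we may also assume that $j\leq h$.

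We first show that the map
\begin{equation}\label{inj}
T_\lambda/J_iT_\lambda\longrightarrow T/J_iT
\end{equation}
is injective for $i<h$. The ring $M=\CC[\h]/J_i\CC[\h]$ is a complete intersection. So its zero divisors are the elements vanishing on an irreducible component of $X=\spec M$. The variety $X$ is the preimage of an affine space under the finite flat map $\h\to\h/W$, hence $W$ permutes its components transitively. A Coxeter element has a regular eigenvector with eigenvalue $e^{2\pi\sqrt{-1}/h}$ \cite{Ko1}. Homogeneous invariants of degrees $1,\dots,h-1$ vanish on this vector, so it lies in $X$. Therefore no component of $X$ is fixed pointwise by an element $w\neq1$.

Put $\ell_w(t)=\langle\lambda,wt\rangle$. It follows that for $\lambda$ outside finitely many hyperplanes, none of the elements $\ell_1-\ell_w$, $w\neq1$, is a zero divisor in $M$. Suppose that $\theta_P\in J_iT$. Since $J_i$ is homogeneous, \eqref{thetaP} gives
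$$\sum_w\sgn(w)P(zwt)e^{z\ell_w}=0\quad\text{in }M[[z]].$$
Apply $\prod_{w\neq1}(d/dz-\ell_w)^N$ with $N>\deg P$, and divide by $e^{z\ell_1}$. We obtain
$$\prod_{w\neq1}\Big(\frac{d}{dz}+\ell_1-\ell_w\Big)^NP(zt)=0\quad\text{in }M[z].$$
Looking at the leading coefficient in $z$, we see that $P=0$ in $M$. So \eqref{inj} is injective.

Now we claim that for $1\leq i\leq h+1$,
$$E_i(C_\lambda)=(T_\lambda/J_{i-1}T_\lambda)\otimes\Lambda(x_l:e_l\geq i),$$
with the evident map to $E_i(C(U))$. For $i=1$ this is Lemma \ref{local}. If it holds for some $i\leq h$, then by \eqref{inj} the map to $E_i(C(U))$ is injective. Hence $d_i$ on $E_i(C_\lambda)$ is given by the formula of Proposition \ref{pages}. As $T_\lambda$ is free over $R$, the claim follows for $i+1$.

In particular $E^0_{j+1}(C_\lambda)=T_\lambda/J_jT_\lambda$. So each element of $J_jT_\lambda$ equals $D\omega$ for some $\omega\in F^{2j-1}C_\lambda$, and $\omega$ lies in $C(U/\m_\lambda^kU)$ for large $k$.
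\end{proof}

\begin{proof}[Proof of Theorem \ref{equations}]
It suffices to check the equality at the points $y\in Y$ such that Lemma \ref{localdepth} holds for $\lambda=\lambda(y)$, since these are dense. Let $\m_y\subset\mathcal O(Y)$ be the ideal of such a point. The map $Y\to\spec Z$ is \'etale, so $U_Y/\m_y^kU_Y=U/\m_\lambda^kU$. For large $k$, the trace
$$u\mapsto c(\partial)\big(\delta\cdot\tau(u)\big)(y)$$
on $U_Y$ is the pullback of the trace $\theta_c\in J_jT_\lambda$ on this quotient. Hence it has depth at most $j$. Tensor it with the matrix trace and pull it back along $\phi$. We get a trace on $U(\s)$ of depth at most $j$, which kills $t^a$ by Corollary \ref{vanish}.
\end{proof}

We need two more facts about bases. The first produces them.

\begin{lemma}\label{spread}
Let $\lambda$ be generic, let $\s$ be semi-simple with Cartan subalgebra $\tor$, and let $\phi_0:U(\s)\to\Mat_n(U_\lambda(\g))$ be a homomorphism. Then there are a base $Y$, a point $y_0\in Y$ over $\lambda$, and a homomorphism $\phi:U(\s)\to\Mat_n(U_Y)$ which specializes to $\phi_0$ at $y_0$.

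If $\phi_0$ factors through $U_{\mu_0}(\s)$, then we may also assume that there is a morphism $\mu:Y\to\tor^*$ with $\mu(y_0)=\mu_0$, such that $\phi(z)=z\circ\mu\in\mathcal O(Y)$ for all $z\in Z(U(\s))$.
\end{lemma}

\begin{proof}
Take the split rational forms of $\s$ and $\g$, and a basis of $U$ over $Z$ defined over $\QQ$. Let $S\subset\CC$ be the $\QQ$-algebra generated by the coordinates of $\lambda$, those of $\mu_0$ if it is given, and the coefficients of $\phi_0(x)$ in this basis, for $x$ in a Chevalley basis of $\s$. The conditions on $\phi_0$ are polynomial identities over $\QQ$ among these numbers. So they hold at every point of $\spec(S\otimes_\QQ\CC)$.

Since $\lambda$ is generic, its coordinates generate a polynomial subring of $S$. By generic smoothness, after inverting a nonzero element of $S$ we may assume that $\spec(S\otimes_\QQ\CC)\to\h^*$ is smooth. Let $y_0$ be the point given by the inclusion $S\subset\CC$. We take for $Y$ a small affine neighborhood of $y_0$ in a subvariety through $y_0$ which is smooth there, transversal to the fiber and of complementary dimension.
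\end{proof}

Call a point $y$ of a base \emph{integral} if $\lambda(y)$ lies in the weight lattice. Integral points are Zariski dense in $Y$. For such a point, let $V_y$ be the finite dimensional simple $\g$-module with central character $\lambda(y)$, viewed as a $U_Y$-module on which $\mathcal O(Y)$ acts through $y$. Then
\begin{equation}\label{traceV}
\tr_{V_y}(u)=|\delta(\lambda(y))|\,\tau(u)(y),\qquad u\in U_Y.
\end{equation}

We also recall a theorem of Harish-Chandra \cite[2.5.7]{D2}: for any finite dimensional Lie algebra, an element of its enveloping algebra which kills all finite dimensional modules is zero.

\begin{lemma}\label{faithful}
An element $u\in U_Y$ which kills all the modules $V_y$ is zero.
\end{lemma}

\begin{proof}
By Harish-Chandra's theorem and complete reducibility, the $Z$-bilinear form $\tau(uv)$ on $U$ has zero kernel. Write $u=\sum_iu_i\otimes f_i$, where the $u_i\in U$ are linearly independent over $Z$. Then there are $v_k\in U$ such that the matrix $(\tau(u_iv_k))$ is square with nonzero determinant. By \eqref{traceV}, the functions $\tau(uv_k)=\sum_if_i\tau(u_iv_k)$ vanish at all integral points, so they are zero. Hence all $f_i=0$.
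\end{proof}

\section{Lie subalgebras of enveloping algebras}

\begin{proof}[Proof of Theorem \ref{coxeter}]
Put $h=h(\g)$, and let $\tor$ be a Cartan subalgebra of $\s$. Since $h(\s)>h$, fewer than $\dim\tor$ of the basic invariants of $\s$ have degree at most $h$. So these invariants have a common zero $0\neq t\in\tor$.

The orbit of $t$ under the Weyl group spans $\tor$, since $\s$ is simple. So, given a finite set $\Sigma\subset\CC$, there are only finitely many finite dimensional simple $\s$-modules on which all eigenvalues of $t$ lie in $\Sigma$. Let $I_\Sigma\subset U(\s)$ be their common annihilator. It has finite codimension, and it kills every finite dimensional module on which the eigenvalues of $t$ lie in $\Sigma$. We show that the given homomorphism kills some $I_\Sigma$.

First let $A=U(\g)$, and let $\phi:U(\s)\to\Mat_n(A)$ be a homomorphism. Let $\varepsilon$ be the augmentation of $U(\g)$, and let $V$ be a finite dimensional $\g$-module. The composition factors of $V$ are modules over the reductive Lie algebra $\bar\g=\g/[\g,\operatorname{rad}\g]$. So $\theta=\tr_V-(\dim V)\varepsilon$ is pulled back from a trace on $U(\bar\g)$, whose power series has no constant term. By Proposition \ref{pages}, $\theta$ has depth at most $h$. Applying Corollary \ref{vanish} to the pullback of $\theta\otimes\tr$ along $\phi$, we get
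$$\tr_{V^{\oplus n}}\big(\phi(t)^a\big)=\dim V\cdot\tr_{\CC^n}\big(\varepsilon(\phi(t))^a\big),\qquad a\geq0.$$
Thus, for every $V$, the eigenvalues of $t$ on $V^{\oplus n}$ lie in the spectrum $\Sigma$ of the matrix $\varepsilon(\phi(t))$. By Harish-Chandra's theorem, $\phi(I_\Sigma)=0$.

Now let $A=U_\lambda(\g)$. By Lemma \ref{spread} it suffices to treat a homomorphism $\phi:U(\s)\to\Mat_n(U_Y)$. Put $F_a=\delta\cdot\tau(\phi(t^a))$. By Theorem \ref{equations}, $F_a$ is killed by $c(\partial)$ for every $c\in\CC[\h]^W$ without constant term. These invariants generate an ideal of $\CC[\h]$ which contains all monomials of large degree. So the $F_a$ are polynomials in $\lambda(y)$, of degree bounded independently of $a$. By \eqref{traceV}, as $y$ runs over the integral points, the series
$$\tr_{V_y^{\oplus n}}\big(e^{z\phi(t)}\big)=\pm\sum_aF_a(y)z^a/a!$$
span a finite dimensional subspace of $\CC[[z]]$. Distinct exponentials are linearly independent, so the eigenvalues of $t$ on all the modules $V_y^{\oplus n}$ lie in one finite set $\Sigma$. By Lemma \ref{faithful}, $\phi(I_\Sigma)=0$.

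Finally, let $n=1$. As $A$ is a domain, its only finite dimensional subalgebra is $\CC$. Hence every Lie algebra homomorphism $\s\to A$ is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
We have $U(\g)^{\otimes k}=U(\g^{\oplus k})$, so Theorem \ref{coxeter} gives $h(\s)\leq h(\g)$. The Coxeter numbers of $\mathfrak{sl}_m$, $\mathfrak{so}_{2m+1}$, $\mathfrak{sp}_{2m}$, $\mathfrak{so}_{2m}$ and $G_2$ are $m$, $2m$, $2m$, $2m-2$ and $6$. In each of the listed cases the inequality implies that the defining representation of $\s$ embeds it in $\g$.

The Yangian contains $\mathfrak{gl}_n$. The iterated coproduct followed by evaluation gives homomorphisms $Y(\mathfrak{gl}_n)\to U(\mathfrak{gl}_n)^{\otimes k}$, whose kernels have zero intersection \cite[Section 3]{BK}. So a simple Lie subalgebra of $Y(\mathfrak{gl}_n)$ embeds in some $U(\mathfrak{gl}_n)^{\otimes k}$, and its Coxeter number is at most $n$.
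\end{proof}

\begin{remark}
Some assumption on $\lambda$ is needed in Theorem \ref{coxeter}. The fixed ring $A=A_k(\CC)^{(\ZZ/2\ZZ)^k}$ is a central reduction of $U(\mathfrak{sl}_2^{\oplus k})$, and $A_k(\CC)$ is a finitely generated projective $A$-module. So $A_k(\CC)$ embeds in a corner of some $\Mat_n(A)$. The quadratic elements of $A_k(\CC)$ then give a homomorphism $U(\mathfrak{sp}_{2k})\to\Mat_n(A)$ with infinite dimensional image.
\end{remark}

\section{The case of primitive quotients}

In this section we prove Theorem \ref{primitive}. Let $\Lambda\subset\h^*$ be the weight lattice of $\g$. We use the following well-known consequence of Hilbert's irreducibility theorem.

\begin{lemma}\label{hilbert}
Let $Y$ be a base, and let $f\in\mathcal O(Y)$ take integer values at all integral points. Then $f$ is the pullback of a polynomial on $\h^*$ which has rational coefficients and takes integer values on all of $\Lambda$.
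\end{lemma}

\begin{proof}
First let $g$ be a rational function on $\h^*$ which takes integer values at the points of $\Lambda$ outside a hypersurface. By Zariski density, $g$ is defined over $\QQ$. A rational function of one variable with integer values at almost all integers is a polynomial. Restricting $g$ to lattice lines parallel to a coordinate axis, we see that its denominator does not involve that coordinate. So $g$ is a polynomial. Its values on $\Lambda$ modulo $\ZZ$ are periodic, and each coset of a finite index sublattice is Zariski dense. Hence $g(\Lambda)\subset\ZZ$.

The map $Y\to\h^*$ is finite \'etale over a dense open set $\Omega$. By the above, the characteristic polynomial of $f$ has coefficients in $\QQ[\h^*]$. It splits over $\ZZ$ at every point of $\Omega\cap\Lambda$. By Hilbert's irreducibility theorem, its irreducible factors over $\QQ$ are linear. As $Y$ is irreducible, $f$ equals one of the roots. So $f\in\QQ[\h^*]$, and the first paragraph applies to it.
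\end{proof}

\begin{proof}[Proof of Theorem \ref{primitive}]
If (3) holds, then $U_\mu(\s)$ is a tensor factor of $U_\lambda(\g)$, so (1) holds. Clearly (1) implies (2). Assume (2). Let $\phi:U(\s)\to U_Y$, $y_0\in Y$ and $\mu:Y\to\tor^*$ be given by Lemma \ref{spread}. From now on $\mu$ denotes this map and $\lambda$ a variable point of $\h^*$. Write $\delta_\s$ and $\rho_\s$ for the analogues of $\delta$ and $\rho$.

\smallskip
\noindent\emph{Step 1. The components of $\mu$ are products of coroots.}
For integral $y$, the $\s$-module $V_y$ is finite dimensional and has central character $\mu(y)$. So it is a multiple of one simple module. Hence $\mu(y)$ is a regular integral weight, and $\delta_\s(\mu(y))$ divides $\delta(\lambda(y))$. Apply Lemma \ref{hilbert} to the coordinates of $\mu$, and then to $\delta/\delta_\s(\mu)$ on the open subset of $Y$ where $\delta_\s(\mu)\neq0$. We find that $\mu$ comes from a polynomial map $\h^*\to\tor^*$, defined over $\QQ$, which takes $\Lambda$ to integral weights. Moreover, $\delta/\delta_\s(\mu)$ is a polynomial with integer values on $\Lambda$.

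Since $\delta(\rho)=1$, the integer $\delta_\s(\mu(\rho))$ is $\pm1$. Only the trivial $\s$-module has dimension $1$. So after composing $\mu$ with an element of the Weyl group of $\s$, we have
\begin{equation}\label{rho}
\mu(\rho)=\rho_\s.
\end{equation}

For $t\in\tor$ put $\mu_t=\langle\mu,t\rangle$, and for a positive root $\alpha$ of $\s$ put $p_\alpha=\mu_{\alpha^\vee}$. The product of all the $p_\alpha$ divides $\delta$. So each $p_\alpha$ is a nonzero constant times a product of distinct positive coroots of $\g$, and no coroot occurs in two different $p_\alpha$. In particular, the $p_\alpha$ are homogeneous.

Different simple ideals of $\s$ use disjoint sets of coroots of $\g$. Therefore it suffices to prove the following when $\s$ is simple of rank at least $2$:

\smallskip
\noindent$(*)$ \emph{There is an isomorphism of $\s$ onto a simple ideal of $\g$, taking $\tor$ into $\h$, under which $\mu$ becomes the restriction of weights.}
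\smallskip

\noindent Indeed, (3) then follows by evaluating at $y_0$.

If $\alpha,\beta$ are adjacent simple roots of $\s$, then $\alpha^\vee+\beta^\vee$ is a coroot, so $p_\alpha+p_\beta$ is homogeneous. As the Dynkin diagram is connected, $\mu$ is homogeneous of some degree $k$. If $k=0$, then by \eqref{rho} the algebra $\s$ acts trivially on every $V_y$. Then $\phi(\s)=0$ by Lemma \ref{faithful}, contrary to (2). So $k\geq1$.

\smallskip
\noindent\emph{Step 2. The differential equations.}
The Killing forms make the real forms of $\h^*$ and $\tor^*$ Euclidean spaces. Let $\Delta$ and $\nabla$ be the Laplacian and the gradient on $\h^*$. Put $m=\delta/\delta_\s(\mu)$.

For each $y$, the map $u\mapsto\tau(\phi(u))(y)$ is a trace on $U_{\mu(y)}(\s)$ with value $1$ at $1$, and there is only one such trace. Applying \eqref{weyl} to $\s$, we get
$$\delta\cdot\tau(\phi(e^{t}))=\frac{\sum_w\sgn(w)\,m\,e^{\mu_{wt}}}{\sum_w\sgn(w)e^{\langle\rho_\s,wt\rangle}},\qquad t\in\tor,$$
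where $w$ now runs over the Weyl group of $\s$. Let $t$ be isotropic. The Killing form is the only basic invariant of $\s$ of degree at most $2$. So Theorem \ref{equations} with $j=2$ shows that $\Delta$ kills $\delta\cdot\tau(\phi(e^{zt}))$. Therefore
\begin{equation}\label{sum}
\sum_w\sgn(w)\,Q(\lambda,zwt)\,e^{z\mu_{wt}(\lambda)}=0\quad\text{in }\CC[[z]],
\end{equation}
where
$$Q(\lambda,t)=m\,(\nabla\mu_t,\nabla\mu_t)+\big(2(\nabla m,\nabla\mu_t)+m\Delta\mu_t\big)+\Delta m.$$

Fix a real $\lambda$ with $\delta(\lambda)\neq0$. Then $\mu(\lambda)$ is real and regular. Since $\dim\tor\geq2$, no component of the isotropic cone lies in a hyperplane defined over $\mathbb R$. Hence, for $t$ in a dense subset of this cone, the numbers $\mu_{wt}(\lambda)$ are pairwise distinct. For such $t$, equation \eqref{sum} gives $Q(\lambda,zt)=0$ for all $z$. By density, each homogeneous component of $Q$ with respect to $t$ vanishes for all $\lambda$ and all isotropic $t$.

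The isotropic cone spans $\tor$, and a quadratic form vanishing on it is a multiple of the Killing form. We conclude that there is a polynomial $q$ on $\h^*$ such that, for all $t,t'\in\tor$,
\begin{gather}
(\nabla\mu_t,\nabla\mu_{t'})=q\cdot(t,t'),\label{conformal}\\
2(\nabla m,\nabla\mu_t)+m\Delta\mu_t=0.\label{transport}
\end{gather}

\smallskip
\noindent\emph{Step 3. The map $\mu$ is linear.}
Suppose that $k\geq2$. Choose $\alpha$ and two coroots dividing $p_\alpha$, and let $L\subset\h^*$ be the intersection of their kernels. Let $v$ be a real point of $L$ which lies only on those root hyperplanes that contain $L$. Then $\nabla p_\alpha(v)=0$, so $q(v)=0$ by \eqref{conformal}. For any positive root $\beta$ of $\s$, the real vector $\nabla p_\beta(v)$ then has length zero, so it vanishes. By Euler's identity $p_\beta(v)=0$ as well. Thus at least two linear factors of $p_\beta$ vanish on $L$.

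The coroots of $\g$ vanishing on $L$ form a root system of rank $2$, so at most six of them are positive. On the other hand, $\s$ has at least three positive roots. It follows that $\s=\mathfrak{sl}_3$, that this root system has type $G_2$, and that each $p_\beta$ has exactly two factors in it. A subsystem of type $G_2$ is always the full system of a simple ideal of $\g$. Since the two factors of $p_\alpha$ were arbitrary, all factors of $p_\alpha$ belong to this ideal. Hence $k=2$, and $\mu$ is a homogeneous quadratic map from the weight plane of $G_2$ to that of $\mathfrak{sl}_3$.

Identify both real planes isometrically with $\CC$. By \eqref{conformal}, at each point the differential of $\mu$ is complex linear or antilinear. As $\mu$ is polynomial, it is given by $\xi\mapsto c\,\xi^2$ or by $\xi\mapsto c\,\bar\xi^2$, with $c\neq0$. So $\mu$ doubles angles at the origin. It sends the walls of $G_2$ into walls of $\mathfrak{sl}_3$, because each of them lies in the zero set of some $p_\beta$. By \eqref{rho}, it maps the dominant chamber onto the dominant chamber. Since $\rho_\s$ lies on the bisector of its chamber, the same must hold for the vector $\rho$ of $G_2$. But the distances from this vector to the two walls are the inverse lengths of the two simple coroots, which are different. This contradiction shows that $k=1$.

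\smallskip
\noindent\emph{Step 4. Proof of $(*)$.}
Let $\iota:\tor\to\h$ be the transpose of $\mu$. By \eqref{conformal} it is a similarity onto its image, and by Step 1 it sends each coroot of $\s$ to a multiple of a coroot of $\g$. Up to a constant, $m$ is the product of the remaining positive coroots of $\g$. Identify $\h$ with $\h^*$. Equation \eqref{transport} now says that $m$ is invariant under translations by $\iota(\tor)$. Then so is each linear factor of $m$. That is, the remaining coroots are orthogonal to $\iota(\tor)$.

Therefore $\iota(\tor)$ is the Cartan subalgebra of an ideal $\g_1\subset\g$. The map $\mu$ is the restriction of weights to $\g_1$, followed by a similarity which matches the root hyperplanes of $\g_1$ with those of $\s$. By \eqref{rho} it matches the dominant chambers. So $\iota$ sends the simple coroots of $\s$ to multiples of the simple coroots of $\g_1$. All simple coroots take the value $1$ on $\rho_\s$, respectively on $\rho$, so by \eqref{rho} these multiples are equal to $1$. Since $\iota$ is a similarity, $\s$ and $\g_1$ have the same Cartan matrix. Hence $\iota$ extends to an isomorphism $\s\to\g_1$, as required.
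\end{proof}

\begin{proof}[Proof of Corollary \ref{central}]
Let $\phi:U(\s)\to U(\g)$ be an embedding taking the center into the center. Since $U(\g)$ is free over $Z$, the composition $\s\to U(\g)\to U_\lambda(\g)$ is nonzero on each simple ideal of $\s$ for $\lambda$ in a dense open set. This set contains a generic weight. The resulting homomorphism factors through some $U_\mu(\s)$, so Theorem \ref{primitive} applies. The converse is clear.
\end{proof}

\begin{remark}
Step 1 also applies to $\s=\mathfrak{sl}_2$. It shows that if $U_\mu(\mathfrak{sl}_2)$ embeds in a generic $U_\lambda(\g)$, then
$$\langle\mu,\alpha^\vee\rangle=\pm\prod_{\gamma\in\Gamma}\frac{\langle\lambda,\gamma^\vee\rangle}{\langle\rho,\gamma^\vee\rangle}$$
for a nonempty set $\Gamma$ of positive roots of $\g$. Step 2 gives nothing in this case, because $\tor$ has no nonzero isotropic vectors. This is the only reason for excluding $\mathfrak{sl}_2$ from Theorem \ref{primitive}.
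\end{remark}

\end{document}
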